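\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\bf\Large Blackwell Dominance in Large Samples\\ without Genericity or Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a binary state and a generic pair of bounded experiments, Mu, Pomatto, Strack and Tamuz showed that Blackwell dominance in large samples is equivalent to a ranking of R\'enyi divergences. We identify the condition that must be added when genericity fails. It concerns a single observation and is anchored at the extreme likelihood ratios. The resulting characterization is exact for all finite experiments with a bounded dominated experiment, and for all bounded pairs that satisfy a weak regularity condition. In particular, it determines exactly when the tensor powers of one probability vector majorize those of another.

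We also give a sufficient condition for unbounded experiments that allows infinite R\'enyi divergences. It yields a characterization for subexponential log-likelihood ratios whose tail ratios converge to limits other than one.
\end{abstract}

\section{Introduction}

An experiment $P$ dominates an experiment $Q$ \emph{in large samples} if, for every large $n$, a sample of size $n$ from $P$ is Blackwell more informative than a sample of size $n$ from $Q$. The study of this comparison goes back to Blackwell (1951). For two states, Mu, Pomatto, Strack and Tamuz (2021), henceforth MPST, proved that it holds if and only if $P$ has higher R\'enyi divergences than $Q$. Their main theorem assumes that the likelihood ratios are bounded, and that the pair is \emph{generic}: the two experiments differ both in their largest and in their smallest likelihood ratios.

Genericity fails whenever the two experiments share their most convincing signal, for example when they differ only in how they treat ambiguous cases. MPST show by example that R\'enyi divergences are then not enough, and they regard a usable characterization as difficult. They also leave open the case of infinite R\'enyi divergences. This paper addresses both questions.

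Consider the problem of whether to bet on a state at given odds, and call the odds \emph{good} or \emph{bad} according to whether one observation from $P$ is worth more or less than one from $Q$. For finite experiments, the missing condition is that bad odds can always be turned into good odds by multiplying them by suitable factors. Each factor is the ratio of the largest likelihood ratio to another likelihood ratio of $P$ or $Q$. A general form of this condition, which we call \emph{dominance at the extremes}, together with the ranking of R\'enyi divergences, is equivalent to dominance in large samples (Theorem~\ref{thm:main}). The theorem needs a regularity condition that holds for all finite pairs and all generic pairs, so it contains the theorem of MPST. Regularity cannot be dropped: there are bounded experiments that are ranked at all large even sample sizes and at no odd one (Proposition~\ref{prop:parity}). For irregular pairs, the same condition applied to blocks of observations is necessary and sufficient (Corollary~\ref{cor:blocks}).

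We then allow both experiments to be unbounded. Higher R\'enyi divergences imply dominance in large samples as soon as the tails of $P$ exceed those of $Q$ by a constant factor (Theorem~\ref{thm:unbounded}). No moment assumption is needed.

Large deviation estimates, used as in Aubrun and Nechita (2009) and MPST, do not separate the two experiments near a shared extreme. There we use an exchange argument. A very convincing sample consists mostly of extreme signals, so there are many more ways to replace an extreme signal by an ordinary one than to undo the replacement. This imbalance lets a small advantage at good odds outweigh any fixed disadvantage at bad odds.

The closest work after MPST is Farooq, Fritz, Haapasalo and Tomamichel (2024), Verhagen, Tomamichel and Haapasalo (2025), and Haapasalo (2026). These papers treat many states. For two states and bounded $Q$, their sufficient conditions include genericity. The last two note that the exact difference between large sample and catalytic dominance is not understood. Corollaries~\ref{cor:maj} and~\ref{cor:cat} determine it for finite bounded experiments with two states.

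Definitions are in \S\ref{sec:model}. The characterization is stated in \S\ref{sec:char} and proved in \S\ref{sec:proof}. Unbounded experiments are treated in \S\ref{sec:unb}, and \S\ref{sec:lit} discusses the literature. The remaining proofs are in the appendix.

\section{Model}\label{sec:model}

\subsection{Experiments and Orders}

An experiment $P=(\Omega,P_0,P_1)$ is a pair of Borel probability measures on a Polish space, and $P^{\otimes n}$ is its $n$-fold independent repetition. For $\theta\in\{0,1\}$, let $X^\theta=\log(\mathrm{d}P_\theta/\mathrm{d}P_{1-\theta})$, distributed under $P_\theta$. Define $Y^\theta$ in the same way for a second experiment $Q$. We write $\max$ and $\min$ for essential suprema and infima. An experiment is \emph{bounded} if both of its log-likelihood ratios are bounded, and \emph{finite} if they take finitely many values. We always assume that $Q_0$ and $Q_1$ are mutually absolutely continuous. Except in \S\ref{sec:unb}, $P$ may have signals that reveal the state, at which $X^\theta=+\infty$.

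We write $P\succeq Q$ if $Q$ is a garbling of $P$, and call $P$ and $Q$ \emph{equivalent} if also $Q\succeq P$. Thus $P$ dominates $Q$ in large samples if $P^{\otimes n}\succeq Q^{\otimes n}$ for all large $n$.

The R\'enyi divergences $R_P^\theta\colon(0,\infty)\to[0,\infty]$ are given by $R_P^\theta(1)=\E[X^\theta]$ and
\[
R_P^\theta(t+1)=\tfrac1t\log\E[e^{tX^\theta}],\qquad t>-1,\ t\neq0.
\]
They are additive over independent experiments.

\begin{definition}
$P$ dominates $Q$ in the \emph{R\'enyi order} if $R_P^\theta(t)>R_Q^\theta(t)$ for all $\theta$ and all $t>0$ such that $R_Q^\theta(t)<\infty$.
\end{definition}

For bounded $Q$ this is the order of MPST. Letting $t\to\infty$ shows that it then implies $\max X^\theta\geq\max Y^\theta$.

\subsection{The Advantage Function}

Consider an optional bet that pays $1$ in state $\theta$ and $-e^a$ in the other state. Under a uniform prior, its value to an observer of $P$ is one half of
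\[
c_P^\theta(a)=\int(\mathrm{d}P_\theta-e^a\dd P_{1-\theta})^+=\E\big[(1-e^{a-X^\theta})^+\big].
\]
This is the survival function of the perfected log-likelihood ratio of MPST. We call $f^\theta=c_P^\theta-c_Q^\theta$ the \emph{advantage} of $P$ over $Q$. It is continuous, and
\begin{equation}\label{eq:sym}
f^0(a)=e^af^1(-a).
\end{equation}
We use the following standard facts (see Torgersen, 1991, and Theorem 3 of MPST).
\begin{itemize}
\item $P\succeq Q$ if and only if $f^1\geq0$.
\item The functions $c_P^\theta$ are exactly those that are convex in $s=e^a$ and lie between $(1-s)^+$ and $1$.
\item The second derivative of $c_P^\theta$ in $s$ is the law of $e^{X^\theta}$ on $(0,\infty)$, divided by $s$. So on any open interval, $c_P^\theta$ determines the law of $X^\theta$.
\end{itemize}
Since $c_Q^\theta(a)=(1-e^a)^+$ outside $[\min Y^\theta,\max Y^\theta]$, the advantage can be negative only in that interval.

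\subsection{Dominance at the Extremes}

Fix a state $\theta$ and omit it from the notation. Let $\mu$ and $\nu$ be the laws of $X$ and $Y$, and let $M=\max\{\max X,\max Y\}$. We call $M$ \emph{isolated} if it is finite and is an isolated point of $\supp\mu\cup\supp\nu$. In that case, let $\rho$ be the sum of the laws of $X-M$ and $Y-M$, restricted to $(-\infty,0)$.

Products and powers of measures denote convolutions. For a function $h$ and a measure $m$ we write $(h*m)(a)=\int h(a-x)\,m(\mathrm{d}x)$, and $h^\pm=\max\{\pm h,0\}$.

\begin{definition}\label{def:ext}
$P$ dominates $Q$ \emph{at the extremes} if, in each state, the applicable one of the following conditions holds.
\begin{itemize}
\item[(a)] If $M$ is isolated: there are $C>0$ and $r\geq1$ such that
\begin{equation}\label{eq:cover}
f^-\leq C\sum_{j=1}^r f^+*\rho^j .
\end{equation}
\item[(b)] If $M$ is not isolated and $\max Y<\infty$: there is an $a_0$ such that $f(a_0)>0$ and $f\geq0$ on $[a_0,\infty)$.
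\item[(c)] If $\max Y=\infty$: $\liminf_{a\to\infty}c_P(a)/c_Q(a)>1$.
\end{itemize}
\end{definition}

Condition (b) says that the last sign of the advantage is positive. Condition (a) says that a disadvantage at $a$ is covered by an advantage at a higher threshold, reached from $a$ by adding distances between $M$ and other log-likelihood ratios. Condition (c) is needed only in \S\ref{sec:unb}.

\section{Characterization of the Large Sample Order}\label{sec:char}

Let $Q$ be bounded. We call the pair $P,Q$ \emph{regular} if, in each state in which $M$ is not isolated, the advantage has a last sign. That is, there is an $a_0$ such that $f(a_0)\neq0$ and $f$ does not take both signs on $[a_0,\infty)$. A non-equivalent pair is regular if it is finite, if it is generic, or if its advantage changes sign finitely many times.

\begin{theorem}\label{thm:main}
Let $Q$ be a bounded experiment, and let $P$ be an experiment that is not equivalent to $Q$. If the pair is regular, then the following are equivalent:
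\begin{enumerate}
\item $P$ dominates $Q$ in large samples.
\item $P^{\otimes n}\succeq Q^{\otimes n}$ for some $n\geq1$.
\item $P$ dominates $Q$ in the R\'enyi order and at the extremes.
\end{enumerate}
Moreover, (iii) implies (i) even if the pair is not regular.
\end{theorem}

The last sentence gives a characterization for all pairs with $Q$ bounded.

\begin{corollary}\label{cor:blocks}
Let $Q$ be bounded and not equivalent to $P$. Then $P$ dominates $Q$ in large samples if and only if $P$ dominates $Q$ in the R\'enyi order and $P^{\otimes k}$ dominates $Q^{\otimes k}$ at the extremes for two consecutive values of $k$.
\end{corollary}

\subsection{Checking the Condition}

When $M$ is isolated, let $g>0$ be its distance to the rest of $\supp\mu\cup\supp\nu$, and let $z=\sup\{a:f(a)\neq0\}$.

\begin{proposition}\label{prop:check}
Let $Q$ be bounded and not equivalent to $P$. Fix a state in which $M$ is isolated.
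\begin{enumerate}
\item Condition (a) holds if $f>0$ on $[z-g,z)$. It fails if $f$ is negative somewhere on that interval.
\item Suppose $P$ and $Q$ are finite. Let $S$ be the set of finite sums, with repetition, of the positive numbers $M-x$, $x\in\supp\mu\cup\supp\nu$. Then (a) holds if and only if for every $a$ with $f(a)<0$ there is a $u\in S$ with $f(a+u)>0$.
\end{enumerate}
\end{proposition}

If $\max X>\max Y$, then $f>0$ on $[\max Y,\max X)$ and $f\geq0$ to the right of this interval. Hence (a) or (b) holds, whichever applies. For a generic pair, the R\'enyi order therefore implies dominance at the extremes, and Theorem~\ref{thm:main} reduces to the theorem of MPST.

\subsection{Examples}

\paragraph{A sharp threshold.}
For $L>7$ and $0<\eps<1/(16L)$, consider
\[
\begin{array}{c|cccc}
P_0&\eps&\frac1{16}&\frac12&\frac7{16}-\eps\\[2pt]
P_1&L\eps&\frac7{16}&\frac12&\frac1{16}-L\eps
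\end{array}
\qquad\qquad
\begin{array}{c|ccc}
Q_0&\eps&\frac14&\frac34-\eps\\[2pt]
Q_1&L\eps&\frac34&\frac14-L\eps
\end{array}
\]
The case $L=100$ is the counterexample of MPST. With $s=e^a$,
\[
f^1(a)=\tfrac1{16}(7-s)^++\tfrac12(1-s)^+-\tfrac14(3-s)^+\qquad\text{for }s\geq\tfrac13 .
\]
For $s\leq\frac13$, the advantage is non-negative and non-decreasing in $\eps$. The R\'enyi order holds at $\eps=0$ by Proposition 2 of MPST, so by \eqref{eq:transform} below it holds for all admissible $\eps$.

In state $0$ we have $\max X>\max Y$. In state $1$, the advantage is negative exactly for $s\in(\frac35,\frac53)$, positive for $s\in(\frac53,7)$, and zero for $s\geq7$. The smallest available factor is $e^g=L/7$. By Proposition~\ref{prop:check}(ii), condition (a) holds if and only if $\frac53\cdot\frac L7\leq7$. So $P$ dominates $Q$ in large samples if $L\leq147/5$, and at no sample size if $L>147/5$.

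\paragraph{The role of regularity.}
Without regularity, dominance at one sample size need not persist.

\begin{proposition}\label{prop:parity}
There are bounded experiments $P$ and $Q$ such that $P^{\otimes n}\succeq Q^{\otimes n}$ holds for all large even $n$ and for no odd $n$.
\end{proposition}

\subsection{Majorization and Catalysts}

Let $x,y\in\R^d$ be probability vectors that are not permutations of each other, and put
\[
D(s)=\sum_i(x_i-s)^+-\sum_i(y_i-s)^+,\qquad s>0.
\]
The vector $x$ \emph{majorizes} $y$ if $D\geq0$. We assume that all entries of $y$ are positive. This loses nothing, since no tensor power of $x$ majorizes the same power of $y$ if $x$ has more nonzero entries. Let $P$ and $Q$ be the experiments with $P_1=x$, $Q_1=y$, and $P_0=Q_0$ uniform. Let $m_+$ and $m_-$ be the largest and the smallest of the $2d$ entries of $x$ and $y$.

\begin{corollary}\label{cor:maj}
The vector $x^{\otimes n}$ majorizes $y^{\otimes n}$ for some $n$ if and only if it does so for all large $n$, and if and only if the following conditions hold:
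\begin{enumerate}
\item $P$ dominates $Q$ in the R\'enyi order.
\item Whenever $D(s)<0$, we have $D(\pi s)>0$ for some finite product $\pi$ of ratios $m_+/w$, where $w$ ranges over the nonzero entries of $x$ and $y$.
\item If $m_->0$, then (ii) also holds with $m_-$ in place of $m_+$.
\end{enumerate}
\end{corollary}

By Nielsen's (1999) theorem, this determines when several copies of one bipartite pure state can be converted exactly, by local operations and classical communication, into as many copies of another.

When a common auxiliary experiment is available, the condition at the extremes disappears.

\begin{corollary}\label{cor:cat}
Let $P$ and $Q$ be finite, bounded and not equivalent. There is a finite bounded experiment $R$ with $P\otimes R\succeq Q\otimes R$ if and only if $P$ dominates $Q$ in the R\'enyi order.
\end{corollary}

For such experiments, condition (a) is thus exactly what separates large sample dominance from catalytic dominance.

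\section{Unbounded Experiments}\label{sec:unb}

In this section, $P_0$ and $P_1$ are mutually absolutely continuous, and $Q$ need not be bounded.

\begin{theorem}\label{thm:unbounded}
If $P$ dominates $Q$ in the R\'enyi order and at the extremes, then $P$ dominates $Q$ in large samples.
\end{theorem}

The divergences may be infinite, and $Q$ may be bounded on one side only. The proof removes a common tail from both experiments and applies Theorem~\ref{thm:main} to what remains. The margin in (c) then compensates for samples in which almost all observations fall in the tail.

For heavy tails, condition (c) is close to necessary. A random variable $Z$ is \emph{subexponential} if $\Prob[Z>a+1]\sim\Prob[Z>a]$ and $\Prob[Z_1+Z_2>a]\sim2\Prob[Z>a]$ as $a\to\infty$, where $Z_1,Z_2$ are independent copies of $Z$. Subexponential log-likelihood ratios have infinite R\'enyi divergences of every order $t>1$.

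\begin{corollary}\label{cor:subexp}
Suppose that, in both states, $X^\theta$ and $Y^\theta$ are subexponential and
$\lambda_\theta=\lim_{a\to\infty}\Prob[X^\theta>a]/\Prob[Y^\theta>a]$ exists in $[0,\infty]\setminus\{1\}$. Then $P$ dominates $Q$ in large samples if and only if $P$ dominates $Q$ in the R\'enyi order and $\lambda_0,\lambda_1>1$.
\end{corollary}

The R\'enyi order alone is not enough. For instance, let $P$ have tails of order $a^{-3}$, and let $Q$ run an experiment with tails of order $a^{-2}$ with small probability and otherwise reveal nothing. Then the R\'enyi order holds, but $\lambda_0=\lambda_1=0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove that (ii) implies (iii) in \S\ref{sec:nec}. For the implication from (iii) to (i), \S\ref{sec:bulk} treats thresholds away from the extremes, and \S\ref{sec:exch} and \S\ref{sec:edge} treat those near the extremes. That (i) implies (ii) is trivial.

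\subsection{Two Identities}

Let $v_P^\theta(a)=c_P^\theta(a)-(1-e^a)^+\geq0$. Fubini's theorem gives
\begin{equation}\label{eq:transform}
\int_\R v_P^\theta(a)e^{ta}\dd a=\frac{\E[e^{tX^\theta}]-1}{t(t+1)},\qquad t>-1,\ t\neq0,
\end{equation}
and the value $\E[X^\theta]$ at $t=0$. So if $R_Q^\theta(t+1)$ is finite, then $\hat f^\theta(t)=\int f^\theta(a)e^{ta}\dd a$ has the sign of $R_P^\theta(t+1)-R_Q^\theta(t+1)$. By \eqref{eq:sym}, $\hat f^0(t)=\hat f^1(-1-t)$. Hence, for bounded $Q$, the R\'enyi order holds if and only if $\hat f^1(t)\in(0,\infty]$ for all $t\in\R$.

For a finite measure $m$ on $\R$, put $c_m(a)=\int(1-e^{a-x})^+m(\mathrm{d}x)$, so that $c_{mm'}=c_m*m'$. Let $f_n$ be the advantage of $P^{\otimes n}$ over $Q^{\otimes n}$. In a state in which $X$ is finite,
\begin{equation}\label{eq:tele}
f_n=c_{\mu^n}-c_{\nu^n}=f*H_n,\qquad H_n=\sum_{i=0}^{n-1}\mu^i\nu^{n-1-i}.
\end{equation}
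When $M$ is finite we will translate both laws by $-M$. This translates $f_n$ by $-nM$, and lets us take $M=0$.

\subsection{Necessity}\label{sec:nec}

Suppose $P^{\otimes n}\succeq Q^{\otimes n}$, so that $f_n\geq0$. If $f_n$ vanished identically, then \eqref{eq:transform} would give $\E[e^{tX}]=\E[e^{tY}]$ for $t\in(-1,0)$. Then $\mu=\nu$, and the experiments would be equivalent. So $\hat f_n>0$, and additivity yields the R\'enyi order. This step uses neither regularity nor the boundedness of $Q$.

Now fix a state. If $M=\infty$, then (b) holds because $Q$ is bounded. Otherwise take $M=0$.

Suppose $M$ is isolated. Then $H_n$ has an atom of mass $h>0$ at $0$. Since $\mu,\nu\leq\delta_0+\rho$, we have $H_n-h\delta_0\leq C\sum_{j=1}^{n}\rho^j$ for some $C$. At any $a$ with $f(a)<0$,
\[
0\leq f_n(a)\leq-hf^-(a)+C\sum_{j=1}^n(f^+*\rho^j)(a).
\]
This gives (a).

Suppose $M$ is not isolated and (b) fails. By regularity, there is an $a_0$ with $f(a_0)<0$ and $f\leq0$ on $[a_0,\infty)$. The measure $H_n$ is carried by $(-\infty,0]$ and has $0$ in its support. So \eqref{eq:tele} gives $f_n(a_0)<0$, a contradiction.

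\subsection{Thresholds Away from the Extremes}\label{sec:bulk}

For a real random variable $Z$, let $K_Z(t)=\log\E[e^{tZ}]$ and $I_Z(x)=\sup_{t\geq0}\{tx-K_Z(t)\}$. Cram\'er's theorem (Dembo and Zeitouni, 1998, Corollary 2.2.19) states, with no moment assumption, that
\[
\tfrac1n\log\Prob[Z_1+\dots+Z_n\geq nx]\to-I_Z(x).
\]
If $Z=+\infty$ with positive probability, this holds trivially with $I_Z=0$. On $(-\infty,\max Z)$ the function $I_Z$ is finite and convex, hence continuous. The supremum is attained there, because $K_Z$ is lower semicontinuous and $tx-K_Z(t)\to-\infty$ as $t\to\infty$.

The next lemma adapts the argument of Aubrun and Nechita (2009) and MPST.

\begin{lemma}\label{lem:bulk}
Let $Q$ be bounded and non-trivial, and let $P$ dominate $Q$ in the R\'enyi order. Fix a state and a real number $\bar x<\max X$. Then for all large $n$, we have $f_n(na)>0$ for every $a\in[0,\bar x]$.
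\end{lemma}

\begin{proof}
By compactness, it suffices to find for each $x\in[0,\bar x]$ an $\eta>0$ such that, for all large $n$, $f_n(na)>0$ whenever $|a-x|<\eta$. Let $S_n$ and $T_n$ be sums of $n$ independent copies of $X$ and of $Y$. The R\'enyi order gives $K_X>K_Y$ on $(0,\infty)$, $K_X<K_Y$ on $(-1,0)$, and $\E[X]>\E[Y]$.

\emph{Case 1: $x>\E[Y]$.} There is a $t>0$ with $I_X(x)<tx-K_Y(t)$. Indeed, if $I_X(x)$ is attained at some $t>0$, take that $t$. Otherwise $I_X(x)=0$, and any small $t>0$ will do. By continuity, $I_X(x+2\eta)<t(x-\eta)-K_Y(t)$ for small $\eta$. For $|a-x|<\eta$,
\begin{align*}
c_{P^{\otimes n}}(na)&\geq(1-e^{-n\eta})\,\Prob[S_n\geq n(x+2\eta)]=e^{-nI_X(x+2\eta)+o(n)},\\
c_{Q^{\otimes n}}(na)&\leq\Prob[T_n\geq n(x-\eta)]\leq e^{-n(t(x-\eta)-K_Y(t))}.
\end{align*}
The first bound exceeds the second for large $n$.

\emph{Case 2: $0\leq x\leq\E[Y]$.} Let $J(x)=I_{-Y}(-x)=\sup_{t\leq0}\{tx-K_Y(t)\}$. It is continuous near $x$ because $\min Y<0$. As $K_Y$ is strictly convex and vanishes at $-1$ and $0$, we have $K_Y'(-1)<0\leq x$. So the supremum is attained in $(-1,0]$.

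There is a $t\in(-1,0)$ with $J(x)<tx-K_X(t)$. Indeed, if the maximizer is negative, take it as $t$. Otherwise $J(x)=0$, and any $t<0$ close to $0$ will do, because $x<\E[X]$. For small $\eta$ we then have $J(x-\eta)<t(x+\eta)-K_X(t)$. Since $\min\{1,u\}\leq u^{-t}$ for $u\geq0$, for $|a-x|<\eta$ we get
\begin{align*}
1-c_{P^{\otimes n}}(na)&=\E[\min\{1,e^{na-S_n}\}]\leq e^{-n(t(x+\eta)-K_X(t))},\\
1-c_{Q^{\otimes n}}(na)&\geq\Prob[T_n\leq n(x-\eta)]=e^{-nJ(x-\eta)+o(n)}.
\end{align*}
The second bound exceeds the first for large $n$.
\end{proof}

\subsection{An Exchange Argument}\label{sec:exch}

In the next lemma, $\alpha$ describes extreme signals common to both experiments, and $\mu',\nu'$ describe the ordinary signals.

\begin{lemma}\label{lem:exchange}
Let $\mu=\alpha+\mu'$ and $\nu=\alpha+\nu'$, where $\alpha,\mu',\nu'$ are finite measures on $(-\infty,0]$. Suppose $\rho=\mu'+\nu'$ is carried by $(-\infty,-\eta]$ for some $\eta>0$. Let $f=c_\mu-c_\nu$, and suppose that for some $C>0$ and $r\geq1$,
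\begin{equation}\label{eq:exchange}
f^-*\alpha^r\leq C\sum_{i=1}^rf^+*\rho^i\alpha^{r-i}.
\end{equation}
Then there is an $\eps>0$ such that $c_{\mu^n}\geq c_{\nu^n}$ on $[-\eps n,\infty)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $G_k=\sum_{i=0}^{k-1}(\mu')^i(\nu')^{k-1-i}$. Then $(\mu')^k-(\nu')^k=(\mu-\nu)G_k$ and $\rho G_k\leq2G_{k+1}$. Fix $a\geq-\eps n$ and put $U_k^\pm=(f^\pm*G_k\alpha^{n-k})(a)\geq0$. The binomial theorem gives
\[
c_{\mu^n}(a)-c_{\nu^n}(a)=\sum_{k=1}^n\binom nk(U_k^+-U_k^-).
\]
The measure $G_k$ is carried by $(-\infty,-(k-1)\eta]$, and $f$ vanishes on $[0,\infty)$. So $U_k^\pm=0$ for $k>N:=\lfloor\eps n/\eta\rfloor+1$.

Let $\delta=1/(2C+2)$. Choose $\eps$ so small that, for all large $n$, we have $N+r\leq n$ and
\[
\binom nk\Big/\binom n{k+1}=\frac{k+1}{n-k}\leq\delta\qquad\text{for }k<N+r.
\]
For $k\leq N$, convolving \eqref{eq:exchange} with $G_k\alpha^{n-k-r}$ gives $U_k^-\leq C\sum_{i=1}^r2^iU_{k+i}^+$. Therefore
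\[
\sum_{k=1}^N\binom nkU_k^-\leq C\sum_{i=1}^r(2\delta)^i\sum_{k=1}^N\binom n{k+i}U_{k+i}^+\leq\sum_{k=1}^n\binom nkU_k^+,
\]
where the last step uses $C\sum_{i\geq1}(2\delta)^i=1$.
\end{proof}

\subsection{Thresholds Near the Extremes}\label{sec:edge}

\begin{lemma}\label{lem:edge}
Let $Q$ be bounded and let $P$ dominate $Q$ at the extremes. Fix a state in which $\max X=\max Y=M$. Then there is an $\eps>0$ such that $f_n\geq0$ on $[n(M-\eps),\infty)$ for all large $n$.
\end{lemma}

\begin{proof}
Take $M=0$, and let $p=\mu(\{0\})$ and $q=\nu(\{0\})$. As $s\downarrow0$ we have $f(-s)=(p-q)s+o(s)$. Either of (a) and (b) forces $f\geq0$ just below $0$, so $p\geq q$.

\emph{Case 1: $p>q$.} Choose $t>0$ with $\int e^{tx}\dd\nu<p$, and then $\eps>0$ with $e^{t\eps}\int e^{tx}\dd\nu\leq p$. For $0\leq s\leq\eps n$,
\[
c_{\nu^n}(-s)\leq(1-e^{-s})\,\nu^n([-s,0])\leq(1-e^{-s})\,p^n\leq c_{\mu^n}(-s).
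\]

\emph{Case 2: $p=q$ and $M$ is isolated.} Take $\alpha=p\delta_0$. Since $p\leq1$, inequality \eqref{eq:cover} implies \eqref{eq:exchange}, and Lemma~\ref{lem:exchange} applies.

\emph{Case 3: $p=q$ and $M$ is not isolated.} By (b), there are $a_0<0$ and $d>0$ such that $f>0$ on $[a_0-d,a_0]$ and $f\geq0$ on $[a_0,\infty)$. The measure $\mu$ charges every interval $(-\eta,0)$. Otherwise $\nu$ would charge all these intervals while $\mu$ missed one of them, and $f$ would be negative just below $0$. Pick $x_0\in\supp\mu\cap(-d,0)$ and $0<\eta<\min\{|x_0|,|a_0|\}$.

We first garble $P$ so that it agrees with $Q$ near the extreme. The function
\[
\ell(a)=\int_{(-\eta,0]}(1-e^{a-x})\,\mu(\mathrm{d}x)
\]
is affine in $e^a$, lies below $c_\mu$, and touches it at $-\eta$. Define $\tilde c=c_\mu$ on $(-\infty,-\eta]$ and $\tilde c=\max\{\ell,c_\nu\}$ on $[-\eta,\infty)$. Because $c_\mu\geq c_\nu$ on $[a_0,\infty)$, this function is convex in $e^a$ and lies below $c_\mu$. So $\tilde c=c_{\tilde\mu}$ for the law $\tilde\mu$ of a garbling of $P$, and it suffices to prove the claim for $\tilde\mu$.

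We have $\tilde\mu=\mu$ on $(-\infty,-\eta)$. Since $\ell(0)<0$, we also have $\tilde\mu=\nu$ on $(-\eta',0]$ for some $\eta'\in(0,\eta)$. The new advantage $\tilde f$ equals $f$ on $(-\infty,a_0]$ and is non-negative on $[a_0,\infty)$. Let $\alpha$ be the restriction of $\nu$ to $(-\eta',0]$, and let $\rho=\tilde\mu+\nu-2\alpha$. Then $0\in\supp\alpha$ and $x_0\in\supp\rho$.

It remains to verify \eqref{eq:exchange} for $\tilde f$. As $Q$ is bounded, $\tilde f^-$ vanishes outside an interval $[-b,a_0-d]$. So the left side of \eqref{eq:exchange} vanishes outside $[-b-r\eta',\,a_0-d]$. The sum on the right is continuous, and it is strictly positive on
\[
\bigcup_{i=1}^r\big([a_0-d,a_0]+ix_0\big)=[a_0-d+rx_0,\ a_0+x_0].
\]
Since $\eta'<|x_0|<d$, this interval contains the previous one when $r$ is large. By compactness, \eqref{eq:exchange} holds for some $C$, and Lemma~\ref{lem:exchange} applies.
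\end{proof}

\subsection{Sufficiency}

Assume (iii). We may assume that $Q$ is non-trivial. By \eqref{eq:sym}, it suffices to show in each state that $f_n\geq0$ on $[0,\infty)$ for all large $n$.

If $\max X>\max Y$, apply Lemma~\ref{lem:bulk} with $\bar x=\max Y$, and note that $c_{Q^{\otimes n}}$ vanishes beyond $n\bar x$. Otherwise $\max X=\max Y=M$. Then Lemma~\ref{lem:edge} covers $[n(M-\eps),\infty)$, and Lemma~\ref{lem:bulk} with $\bar x=M-\eps$ covers the rest. Regularity was not used, so this completes the proof of Theorem~\ref{thm:main}. \qed

\section{Discussion and Related Literature}\label{sec:lit}

\paragraph{Comparison of Experiments.}
In their online appendix, MPST extend their theorem to generic pairs with $P$ unbounded and $Q$ bounded. Theorem~\ref{thm:main} contains this extension. They also treat pairs of unbounded experiments whose divergences are all finite, stay apart as $t\to\infty$, and come from cumulant generating functions with bounded second derivatives. Theorem~\ref{thm:unbounded} replaces these assumptions by a comparison of tails; we do not claim that either result implies the other.

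For many states, Farooq et al.\ (2024), Verhagen et al.\ (2025) and Haapasalo (2026) give sufficient conditions in terms of strict inequalities between multivariate divergences. Balsubramani (2026) and Liu (2026) disprove the many-state conjecture of MPST in its original form. Balsubramani's three-state example is ranked at sample size two and at no odd sample size. Proposition~\ref{prop:parity} shows that this kind of periodicity already occurs with two states, and Theorem~\ref{thm:main} shows that it then requires an irregular pair. Our construction places atoms at widely separated scales, a device that Aubrun and Nechita (2009) used for first-order stochastic dominance.

\paragraph{Majorization.}
Bandyopadhyay, Roychowdhury and Sen (2002) observed that tensor powers can be ranked by majorization when the vectors themselves are not. Duan, Feng, Li and Ying (2005) showed that this implies catalytic majorization; their catalyst corresponds to $H_n$ in \eqref{eq:tele}. Feng, Duan and Ying (2006) showed that the converse fails. Klimesh (2007) and Turgut (2007) characterized catalytic majorization exactly, and Corollary~\ref{cor:cat} is the counterpart of their theorem when neither state need give a uniform distribution. For tensor powers, the sufficient conditions of Jensen (2019), MPST and Farooq et al.\ (2024) exclude ties between the largest entries. Corollary~\ref{cor:maj} has no such restriction.

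\paragraph{Eventual Positivity.}
By \eqref{eq:tele}, our problem resembles that of deciding when a fixed polynomial, multiplied by high powers of another, has non-negative coefficients (Handelman, 1986). It also resembles the problem for high powers of a single polynomial, solved by Michelen and Sahasrabudhe (2020). In that literature too, a global analytic condition is combined with a combinatorial condition at the boundary of the support. Condition (a) is similar in spirit to the positive covering property of Michelen and Sahasrabudhe. Our proofs do not use these results.

\paragraph{Open Questions.}
For irregular pairs, Corollary~\ref{cor:blocks} does not specify the block size $k$. For unbounded $Q$, condition (c) is not necessary in general, since $P$ may Blackwell dominate $Q$ and have the same tails. An exact criterion in that case remains open, as does the non-generic problem with more than two states.

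\appendix
\bigskip
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proof of Proposition~\ref{prop:check}}

(i) The measure $\rho$ is carried by $(-\infty,-g]$, and $f=0$ on $[z,\infty)$. So the right side of \eqref{eq:cover} vanishes on $[z-g,\infty)$, and (a) fails if $f$ is negative there.

Suppose instead that $f>0$ on $[z-g,z)$. Then $\supp f^-$ is a compact subset of $(-\infty,z-g)$. Since $-g\in\supp\rho$, the continuous function $\sum_{j=1}^r f^+*\rho^j$ is positive on $[z-(r+1)g,\,z-g)$. For large $r$ this interval contains $\supp f^-$, and (a) follows by compactness.

(ii) The sum in \eqref{eq:cover} has the form $\sum_uw_uf^+(a+u)$, where $w_u>0$ and $u$ ranges over the elements of $S$ with at most $r$ summands. So (a) implies the stated condition.

Conversely, suppose the stated condition holds. Only the finitely many $u\in S$ with $u\leq M-\min Y$ matter, so for large $r$ the sum is positive wherever $f^-$ is. On $[\min Y,M]$ both functions are continuous and piecewise affine in $e^a$, with finitely many pieces. Choose $C$ so that \eqref{eq:cover} holds at all endpoints of a common subdivision. It then holds on each piece, and $f^-=0$ elsewhere. \qed

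\section{Proof of Proposition~\ref{prop:parity}}

For $j\geq1$ let $s_j=4^{-j^2}$, $y_j=(s_j+s_{j+1})/2$ and $u_j=\sqrt{s_js_{j+1}}$. Put
\[
\mu_0=\sum_js_j\delta_{2-s_j},\qquad\nu_0=\sum_ju_j\delta_{2-y_j}.
\]
We compare $\nu_0^2$ with $\mu_0^2$. In $\nu_0^2$, the index pair $(i,i)$ puts mass $s_is_{i+1}$ at $4-s_i-s_{i+1}$. In $\mu_0^2$, the pairs $(i,i+1)$ and $(i+1,i)$ put twice that mass at the same point. The pairs of distinct indices with minimum $i$ contribute to $\nu_0^2$ a total mass of
\[
2u_i\sum_{j>i}u_j\leq4u_iu_{i+1}=s_{i+1}^2,
\]
located below $4-y_i\leq4-2s_{i+1}$. In $\mu_0^2$, the pair $(i+1,i+1)$ puts mass $s_{i+1}^2$ at $4-2s_{i+1}$. So the mass of $\nu_0^2$ can be moved rightward into $\mu_0^2$, leaving unused mass arbitrarily close to $4$. Hence
\begin{equation}\label{eq:square}
c_{\mu_0^2}>c_{\nu_0^2}\text{ on }(-\infty,4),\qquad\int e^{tx}\dd\mu_0\geq\int e^{tx}\dd\nu_0\text{ for }t\geq0 .
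\end{equation}

For small $\eps>0$, let $\mu$ be $\eps\mu_0$ plus atoms at $\pm1$, and let $\nu$ be $\eps\nu_0$ plus one atom at a point $x_\eps$. Choose the weights and $x_\eps$ so that both measures have total mass $1$ and integrate $e^{-x}$ to $1$. They are then the laws of $X^1$ and $Y^1$ for bounded experiments $P$ and $Q$. We have $x_\eps<0$. As $\eps\to0$, we have $x_\eps\to0$ and $\mu(\{1\})\to e/(1+e)>1/2$. We work in state $1$ unless stated otherwise.

\emph{The R\'enyi order.} For $t\geq1$, \eqref{eq:square} gives $\E[e^{tX}]-\E[e^{tY}]\geq e^t/2-1>0$, so $\hat f(t)>0$. For small $\eps$, the advantage is non-negative below $-\frac12$ and exceeds a fixed positive constant on $[-\frac12,\frac12]$. It is at least $-o(1)$ on $[\frac12,2]$, and zero beyond. The ratio $\int_{1/2}^2e^{ta}\dd a\big/\int_{-1/2}^{1/2}e^{ta}\dd a$ is bounded for $t\leq1$. So $\hat f(t)>0$ for all $t\leq1$ once $\eps$ is small. Fix such an $\eps$.

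\emph{Even sample sizes.} On $[3,4)$ we have $f_2=\eps^2(c_{\mu_0^2}-c_{\nu_0^2})>0$, and the extreme $4$ is not isolated. In state $0$, $\max X^0=1>-x_\eps=\max Y^0$. So $P^{\otimes2}$ dominates $Q^{\otimes2}$ at the extremes, and by Theorem~\ref{thm:main} in large samples.

\emph{Odd sample sizes.} Fix an odd $n$, and let $a=2n-(\frac n2+\frac14)s_j$ with $j$ large. If $n$ draws from $\mu$ sum to more than $a$, then all of them come from $\eps\mu_0$ and have index at least $j$, and at most $(n-1)/2$ of them have index $j$. Since $\sum_{i>j}s_i\leq2s_{j+1}\leq s_j$ and $1-e^{a-2n}\leq ns_j$,
\[
c_{\mu^n}(a)\leq ns_j\,(2\eps)^n\,s_j^{(n-1)/2}(2s_{j+1})^{(n+1)/2}.
\]
On the other hand, $\nu^n$ has mass at least $(\eps u_j)^n$ at $2n-ny_j\geq a+s_j/8$. So $c_{\nu^n}(a)\geq(\eps u_j)^ns_j/16$. The ratio $c_{\mu^n}(a)/c_{\nu^n}(a)$ is therefore $O(\sqrt{s_{j+1}/s_j})$ as $j\to\infty$, and $f_n(a)<0$ for large $j$. \qed

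\section{Proof of Theorem~\ref{thm:unbounded}}

Let $\Theta^*$ be the set of states with $\max Y^\theta=\infty$. If it is empty, Theorem~\ref{thm:main} applies. So assume, relabeling if necessary, that $1\in\Theta^*$. Choose $\eps,b_0>0$ such that $c_P^\theta\geq(1+\eps)c_Q^\theta$ on $[b_0,\infty)$ for $\theta\in\Theta^*$, and $\max Y^\theta<b_0$ for $\theta\notin\Theta^*$. Then $f^\theta(a)\geq0$ whenever $|a|\geq b_0$.

We have $\hat f^\theta(t)\in(0,\infty]$ for all $t>-1$. If $R_Q^\theta(t+1)$ is finite, this is the R\'enyi order. If it is infinite, then $\int_{b_0}^\infty c_Q^\theta(a)e^{ta}\dd a=\infty$ by \eqref{eq:transform}, and so $\hat f^\theta(t)=\infty$.

\paragraph{Step 1: Truncation.}
We claim that for all large $b$,
\begin{equation}\label{eq:trunc}
\int_{-b}^bf^1(a)e^{ta}\dd a>0\qquad\text{for all }t\in\R .
\end{equation}
By \eqref{eq:sym}, it suffices to prove the corresponding inequality in each state for $t\geq-\frac12$. Let $T_b$ be the set of $t\geq-\frac12$ at which it fails. For $b\geq b_0$ these sets are closed and decreasing, and their intersection is empty by monotone convergence. So it is enough to show that $T_b$ is bounded for large $b$.

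Under (b) or (c) there is an $a_0$ with $f(a_0)>0$ and $f\geq0$ on $[a_0,\infty)$. For $b>|a_0|$ the integral is then positive for all large $t$. Under (a), take $b>M$ so large that $f$ is positive somewhere in $(-b,b)$. Integrating \eqref{eq:cover} gives
\[
\int_{-b}^bf^-(a)e^{ta}\dd a\leq C\sum_{j=1}^r\Big(\int e^{tx}\dd\rho\Big)^j\int_{-b}^bf^+(a)e^{ta}\dd a ,
\]
and $\int e^{tx}\dd\rho\to0$ as $t\to\infty$. This proves the claim. Fix such a $b>b_0$, large enough that $Y^1$ takes both signs within $(-b,b)$ with positive probability.

\paragraph{Step 2: Removing a common tail.}
For $\theta\in\Theta^*$, let $\ell_\theta$ be a tangent to $c_P^\theta$ at $b$, affine in $e^a$. On $[b,\infty)$, replace $c_P^\theta$ by $\max\{\ell_\theta,(1+\eps)c_Q^\theta\}$. As in the proof of Lemma~\ref{lem:edge}, the result is convex in $e^a$ and lies below $c_P^\theta$. The changes in the two states concern disjoint ranges of likelihood ratios, so together they define a garbling $\tilde P$ of $P$. It suffices to show that $\tilde P$ dominates $Q$ in large samples. Its advantage $\tilde f^1$ equals $f^1$ on $[-b,b]$ and is non-negative elsewhere.

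Let $\tilde\mu$ and $\nu$ be the laws of the log-likelihood ratios of $\tilde P$ and $Q$ in state $1$. Since $c_P^\theta(b)>0$ and $c_P^\theta(a)\to0$ as $a\to\infty$, each $\ell_\theta$ is eventually negative. So for some $b'>b$ we have $\tilde\mu=(1+\eps)\nu$ on the set $U$, where $U=(b',\infty)$ if $\Theta^*=\{1\}$, and $U=\{x:|x|>b'\}$ otherwise. Define
\[
\tau=\nu|_U,\qquad\alpha=\tilde\mu-\tau,\qquad\beta=\nu-\tau .
\]
Then $\alpha\geq\eps\tau$, and $\beta$ has compact support. The measures $\alpha$ and $\beta$ have the same mass $w_1$, and they give $e^{-x}$ the same integral $w_0$. Let $\sigma=\log(w_1/w_0)$, and note that $\sigma<b'$.

Dividing $\alpha$ and $\beta$ by $w_1$ and translating them by $-\sigma$ gives the state-$1$ laws of two experiments $A$ and $B$. Here $B$ is bounded and non-trivial, and the advantage of $A$ over $B$ is $\tilde f^1(a+\sigma)/w_1$. By \eqref{eq:trunc}, $A$ dominates $B$ in the R\'enyi order.

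It also does so at the extremes. In a state $\theta\in\Theta^*$, the log-likelihood ratio of $A$ is unbounded above, so (b) holds. In a state $\theta\notin\Theta^*$, the two laws and the advantage are unchanged on $(-b,\infty)$, up to the normalization. The negative part of the advantage lies in $[-b_0,b_0]$, and \eqref{eq:cover} at a point $a$ involves the laws and the advantage only on $[a,M]$. So (a) or (b) is inherited from $P$ and $Q$.

Let $g_j=c_{\alpha^j}-c_{\beta^j}$. By Theorem~\ref{thm:main}, there is an $n_0$ such that $g_j\geq0$ for all $j\geq n_0$.

\paragraph{Step 3: Samples that fall mostly in the tail.}
We claim that there are $J\geq n_0$ and $C$ such that
\begin{equation}\label{eq:tail}
h_j:=g_j^-*\tau^{J-j}\leq Cg_J\qquad\text{for }1\leq j<n_0 .
\end{equation}
Each $g_j^-$ is continuous and vanishes outside the convex hull of $\supp\beta^j$. In particular, $h_j$ is continuous.

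In each state $\theta\in\Theta^*$, Lemma~\ref{lem:bulk} shows that the advantage of $A^{\otimes J}$ over $B^{\otimes J}$ is strictly positive on $[0,\infty)$ for all large $J$. (Take $\bar x$ to be the largest log-likelihood ratio of $B$. Beyond $J\bar x$, the function $c$ is zero for $B^{\otimes J}$ and positive for $A^{\otimes J}$.) Thus $g_J>0$ on $[J\sigma,\infty)$, and $g_J>0$ on all of $\R$ if $\Theta^*=\{0,1\}$.

If $\Theta^*=\{1\}$, then $h_j$ vanishes below $j\min\supp\beta+(J-j)b'$. Since $b'>\sigma$, this number exceeds $J\sigma$ for all $j<n_0$ once $J$ is large. Fix such a $J\geq n_0$. By continuity, it remains only to bound $h_j/g_J$ as $a\to\infty$ and, if $0\in\Theta^*$, as $a\to-\infty$.

The support of $\alpha$ is unbounded above, so $c_{\alpha^j}>0$ everywhere. Hence $g_j^-\leq C_jc_{\alpha^j}$ for some $C_j$. Using $\tau\leq\alpha/\eps$, we obtain
\[
h_j\leq C_j\,c_{\alpha^j}*\tau^{J-j}\leq C_j\,\eps^{j-J}c_{\alpha^J}.
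\]
To the right of $\supp\beta^J$ we have $c_{\alpha^J}=g_J$, which gives the bound as $a\to\infty$.

If $0\in\Theta^*$, repeat this argument with $\bar c_m(a)=\int(e^{a-x}-1)^+m(\mathrm{d}x)$ in place of $c_m$. Now $\bar c_{\alpha^j}>0$ everywhere. Also $g_J=\bar c_{\alpha^J}-\bar c_{\beta^J}$, because $\alpha^J$ and $\beta^J$ give the same integrals to $1$ and to $e^{-x}$. So $g_J=\bar c_{\alpha^J}$ to the left of $\supp\beta^J$, which gives the bound as $a\to-\infty$. This proves \eqref{eq:tail}.

Finally, expand $\tilde\mu^n=(\alpha+\tau)^n$ and $\nu^n=(\beta+\tau)^n$, and convolve \eqref{eq:tail} with $\tau^{n-J}$. For $n\geq J$,
\[
c_{\tilde\mu^n}-c_{\nu^n}=\sum_{j=1}^n\binom nj\,g_j*\tau^{n-j}\geq\Bigg[\binom nJ-C\sum_{j<n_0}\binom nj\Bigg]\,g_J*\tau^{n-J}.
\]
Since $J\geq n_0$, the bracket is positive for all large $n$. \qed

\section{Proofs of the Corollaries}

\paragraph{Corollary~\ref{cor:blocks}.}
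If $P^{\otimes k}\succeq Q^{\otimes k}$, then by \S\ref{sec:nec} the R\'enyi order holds and $f_k$ is non-negative and not identically zero. So (a) or (b) holds for this pair in each state. Conversely, suppose the conditions hold for $k$ and $k+1$. By Theorem~\ref{thm:main}, the set $\{n:P^{\otimes n}\succeq Q^{\otimes n}\}$ contains $km$ and $(k+1)m'$ for all large $m$ and $m'$. Taking these to be distinct large primes gives two coprime elements. The set is closed under addition, so it contains all large integers. \qed

\paragraph{Corollary~\ref{cor:maj}.}
Here $f^1(a)=D(e^a/d)$. The same identity for tensor powers shows that $x^{\otimes n}$ majorizes $y^{\otimes n}$ if and only if $P^{\otimes n}\succeq Q^{\otimes n}$. The pair is finite, hence regular, and $Q$ is bounded. By Proposition~\ref{prop:check}(ii), condition (a) in state $1$ is (ii). If $m_->0$, then by \eqref{eq:sym} condition (a) in state $0$ is (iii). If $m_-=0$, then $\max X^0=\infty$ and (b) holds in state $0$. Now apply Theorem~\ref{thm:main}. \qed

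\paragraph{Corollary~\ref{cor:cat}.}
Suppose $P\otimes R\succeq Q\otimes R$. By additivity, these two experiments are not equivalent, since otherwise $P$ and $Q$ would have the same divergences. The R\'enyi order then follows from \S\ref{sec:nec} and additivity.

Conversely, assume the R\'enyi order. In each state, $f$ is piecewise affine in $e^a$ and $\hat f(t)>0$ for large $t$. So for small $\eta>0$ we have $f>0$ on $[z-2\eta,z)$ in both states. Let $T$ be the binary experiment with log-likelihood ratios $\pm\eta$, and put $P'=P\otimes T$ and $Q'=Q\otimes T$. In each state, the advantage of $P'$ over $Q'$ is a weighted average of $f(a-\eta)$ and $f(a+\eta)$. It is positive on $[z-\eta,z+\eta)$ and zero beyond, and the new pair has $g\leq2\eta$. By Proposition~\ref{prop:check}(i) and Theorem~\ref{thm:main}, $P'^{\otimes n}\succeq Q'^{\otimes n}$ for some $n$.

Following Duan et al.\ (2005), let $R'$ choose $i\in\{0,\dots,n-1\}$ uniformly, announce it, and run $P'^{\otimes i}\otimes Q'^{\otimes(n-1-i)}$. Its log-likelihood ratio has law $H_n/n$ for the pair $P',Q'$. By \eqref{eq:tele}, $P'\otimes R'\succeq Q'\otimes R'$. Take $R=T\otimes R'$. \qed

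\paragraph{Corollary~\ref{cor:subexp}.}
A sum $S_n$ of $n$ independent copies of a subexponential variable $X$ satisfies $\Prob[S_n>a]\sim n\Prob[X>a]$ (Foss, Korshunov and Zachary, 2013, Chapter 3). We have $c_{P^{\otimes n}}(a)=\int_0^\infty\Prob[S_n>a+u]e^{-u}\dd u$, so dominated convergence gives $c_{P^{\otimes n}}(a)\sim n\Prob[X>a]$. The same holds for $Q$. Hence $c^\theta_{P^{\otimes n}}/c^\theta_{Q^{\otimes n}}\to\lambda_\theta$ for every $n$. Dominance at any sample size thus requires $\lambda_0,\lambda_1>1$, and by \S\ref{sec:nec} it requires the R\'enyi order. Conversely, $\lambda_\theta>1$ is condition (c), and Theorem~\ref{thm:unbounded} applies. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aubrun, G., and I. Nechita (2009). Stochastic domination for iterated convolutions and catalytic majorization. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45. arXiv:0707.0211.

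Balsubramani, A. (2026). All you need is log. arXiv:2606.27349.

Bandyopadhyay, S., V. Roychowdhury, and U. Sen (2002). Classification of nonasymptotic bipartite pure-state entanglement transformations. \emph{Phys. Rev. A} 65.

Blackwell, D. (1951). Comparison of experiments. \emph{Proc. Second Berkeley Symposium on Mathematical Statistics and Probability}.

Dembo, A., and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.

Duan, R., Y. Feng, X. Li, and M. Ying (2005). Multiple-copy entanglement transformation and entanglement catalysis. \emph{Phys. Rev. A} 71. arXiv:quant-ph/0404148.

Farooq, M. U., T. Fritz, E. Haapasalo, and M. Tomamichel (2024). Matrix majorization in large samples. \emph{IEEE Trans. Inf. Theory} 70. arXiv:2301.07353.

Feng, Y., R. Duan, and M. Ying (2006). Relation between catalyst-assisted transformation and multiple-copy transformation for bipartite pure states. \emph{Phys. Rev. A} 74. arXiv:quant-ph/0312110.

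Foss, S., D. Korshunov, and S. Zachary (2013). \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed. Springer.

Haapasalo, E. (2026). Multivariate majorization of continuous statistical experiments. arXiv:2606.31296.

Handelman, D. (1986). Deciding eventual positivity of polynomials. \emph{Ergodic Theory Dynam. Systems} 6.

Jensen, A. K. (2019). Asymptotic majorization of finite probability distributions. \emph{IEEE Trans. Inf. Theory} 65.

Klimesh, M. (2007). Inequalities that collectively completely characterize the catalytic majorization relation. arXiv:0709.3680.

Liu, S. L. (2026). Blackwell boundaries. arXiv:2609.35062.

Michelen, M., and J. Sahasrabudhe (2020). A characterization of polynomials whose high powers have non-negative coefficients. \emph{Discrete Analysis} 2020:20.

Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89. arXiv:1906.02838.

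Nielsen, M. A. (1999). Conditions for a class of entanglement transformations. \emph{Phys. Rev. Lett.} 83.

Torgersen, E. (1991). \emph{Comparison of Statistical Experiments}. Cambridge University Press.

Turgut, S. (2007). Catalytic transformations for bipartite pure states. \emph{J. Phys. A} 40.

Verhagen, F., M. Tomamichel, and E. Haapasalo (2025). Matrix majorization in large samples with varying support restrictions. \emph{IEEE Trans. Inf. Theory} 71. arXiv:2407.16581.

\endgroup
\end{document}
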